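\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cS{\mathcal S}

\title[A counting approach to cross $2$-intersecting families]
{A short counting approach to\\ cross $2$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\geq 2$ and $n\geq 3(k-1)$. Using semidefinite programming, Tanaka and
Tokushige proved that cross $2$-intersecting families $\FF,\GG$ of $k$-subsets of
an $n$-set satisfy $|\FF||\GG|\leq\binom{n-2}{k-2}^2$, and they found all extremal
pairs. We give a short proof of this theorem by shifting and counting. It uses no
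eigenvalues and no earlier intersection theorem. The same proof covers cross
$t$-intersecting families for every $t\geq2$, as well as the product measure
version.
\end{abstract}

\maketitle

\section{Introduction}
Write $[n]=\{1,\ldots,n\}$, and write $\binom{[n]}k$ for the collection of its
$k$-subsets. Families $\FF,\GG\subset2^{[n]}$ are \emph{cross $t$-intersecting} if
every member of $\FF$ has at least $t$ elements in common with every member of
$\GG$. When $\FF=\GG$, this is the usual notion of a $t$-intersecting family. The
basic examples are
\[
 \HH_r(T)=\Bigl\{A\in\tbinom{[n]}k:|A\cap T|\geq t+r\Bigr\},
 \quad\text{where }T\subset[n],\ |T|=t+2r.
\]
By the work of Erd\H{o}s, Ko, and Rado \cite{EKR}, Frankl \cite{F78}, and Wilson
\cite{W}, the star $\HH_0(T)$ is a largest $t$-intersecting family in
$\binom{[n]}k$ whenever $n\geq(t+1)(k-t+1)$. The complete intersection theorem of
Ahlswede and Khachatrian \cite{AK} deals with the remaining values of $n$, and
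also describes the extremal families at the threshold.

Tokushige \cite{T} conjectured that in the same range two copies of a star
maximize $|\FF||\GG|$ among cross $t$-intersecting pairs. The case $t=1$ goes back
to Pyber \cite{P}. Zhang and Wu \cite{ZW} proved the conjecture for $t\geq3$, and
Tanaka and Tokushige \cite{TT} proved it for $t=2$. These two results combine into
the following statement, whose case $t=2$ is the main theorem of \cite{TT}.

\begin{thm}[\cite{TT,ZW}]\label{thm:k}
Let $k\geq t\geq2$ and $n\geq(t+1)(k-t+1)$. Every cross $t$-intersecting pair
$\FF,\GG\subset\binom{[n]}k$ satisfies $|\FF||\GG|\leq\binom{n-t}{k-t}^2$. In the
case of equality, one of the following holds.
\begin{enumerate}
\item $\FF=\GG=\HH_0(T)$ for some $t$-set $T$.
\item $n=(t+1)(k-t+1)$, and $\FF=\GG=\HH_1(T)$ for some $(t+2)$-set $T$.
\end{enumerate}
\end{thm}

The purpose of this note is to give a short proof of Theorem~\ref{thm:k}. The only
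result we quote is the basic property of shifting. We keep $t$ general because
this does not lengthen the argument.

The proof also applies to the product measure
$\mu_p(\FF)=\sum_{A\in\FF}p^{|A|}(1-p)^{n-|A|}$. In that setting $\HH_r(T)$ stands
for the family of all $A\subset[n]$ with $|A\cap T|\geq t+r$. The case $t=2$ of
the next statement is the second theorem of \cite{TT}. For all $t\geq2$, Wu and
Feng \cite{WF} proved the inequality, and the uniqueness for $p<\frac1{t+1}$, even
with two different biases.

\begin{thm}\label{thm:p}
Let $t\geq2$ and $0<p\leq\frac1{t+1}$. Every cross $t$-intersecting pair
$\FF,\GG\subset2^{[n]}$ satisfies $\mu_p(\FF)\mu_p(\GG)\leq p^{2t}$. In the case of
equality, one of the following holds.
\begin{enumerate}
\item $\FF=\GG=\HH_0(T)$ for some $t$-set $T$.
\item $p=\frac1{t+1}$, and $\FF=\GG=\HH_1(T)$ for some $(t+2)$-set $T$.
\end{enumerate}
\end{thm}

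Section~\ref{sec:k} contains the proof of Theorem~\ref{thm:k}, and
Section~\ref{sec:p} gives the few changes needed for Theorem~\ref{thm:p}.

We close the introduction with a comparison of the methods. The proof in \cite{TT}
uses the eigenvalues of the Johnson scheme to construct a dual solution of a
semidefinite program. It checks positivity by several polynomial estimates, and
relies on \cite{W} and \cite{AK} for the extremal pairs. None of this is needed
here. (A Fourier-analytic alternative due to a referee is announced in \cite{TT},
but is not contained in the version we have seen.)

Our tools are instead those of the generating set method of \cite{AK}. The two
exchanges and the upper shadow count below were applied to the product problem by
Zhang and Wu \cite{ZW}. They are also the basis of the proofs for $t=2$ by Bao, Ji,
and Xiang \cite{BJX}, who allow different uniformities, and by Wu and Feng
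\cite{WF} in the measure setting. In particular, the first inequality in
\eqref{eq:key} below is, in expanded form, the one ruled out for certain
parameters in \cite[Lemma~3.3]{BJX}. The length of those proofs comes from what
follows the exchanges: five technical inequalities in \cite{BJX}, and the
Kruskal--Katona theorem together with further cases in \cite{WF}. Our contribution
is to replace this part by two uses of the single bound \eqref{eq:x}. Set against
the shadow count, it excludes in one estimate all but two cases. Read as a bound
on $|\FF|$ itself, it excludes those two.

\section{The $k$-uniform setting}\label{sec:k}
Theorem~\ref{thm:k} is trivial for $k=t$, so let $k>t\geq2$ and
$n\geq(t+1)(k-t+1)$. Put
\[
 \alpha=\binom{n-t}{k-t},\qquad d=n-2k+t-1\geq(t-1)(k-t)\geq1.
\]
A cross $t$-intersecting pair in $\binom{[n]}k$ is \emph{optimal} if it maximizes
$|\FF||\GG|$. The stars show that an optimal pair has $|\FF||\GG|\geq\alpha^2$. We
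abbreviate $A\cup\{i\}$ and $A\setminus\{j\}$ to $A+i$ and $A-j$.

\subsection{Preliminaries}
For $i<j$, the \emph{shift} $\sigma_{ij}$ replaces each member $A$ of a family such
that $j\in A$ and $i\notin A$ by $A-j+i$, unless that set is already a member. A
family fixed by every shift is \emph{shifted}. The following is standard; see
\cite{F87,FLST}.

\begin{fact}\label{fact:shift}
If $\FF,\GG\subset2^{[n]}$ are cross $t$-intersecting, then so are
$\sigma_{ij}(\FF),\sigma_{ij}(\GG)$. A shift preserves the number of members of
each size, and finitely many simultaneous shifts make both families shifted.
\end{fact}

The \emph{trace} of $A$ on $[m]$ is $A\cap[m]$. A family is \emph{determined by
$[m]$} if the membership of a $k$-set depends only on its trace on $[m]$.

\begin{lemma}\label{lem:trace}
Let $\FF,\GG$ be shifted, cross $t$-intersecting, and determined by $[m]$. Let
$\cA,\cB$ consist of the traces on $[m]$ of the members of $\FF,\GG$, respectively.
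\begin{enumerate}
\item $\cA$ and $\cB$ are shifted, and are closed under taking supersets in $[m]$
of size at most $k$.
\item $\cA$ and $\cB$ are cross $t$-intersecting.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $A\in\FF$ and $i\in[m]\setminus A$, then $A-j+i\in\FF$ for every $j\in A$
with $j>i$. The choices $j\leq m$ and $j>m$ give the two assertions.

(ii) Otherwise take $A\in\FF$ and $B\in\GG$ with $|A\cap B\cap[m]|<t$ and with
$|A\cap B|$ as small as possible. Some $j>m$ lies in $A\cap B$, and some $i$ lies
outside $A\cup B$ because $2k-t<n$. The set $A-j+i$ is in $\FF$, by shiftedness if
$i\leq m$, and because its trace is that of $A$ if $i>m$. This contradicts the
minimality.
\end{proof}

\subsection{The exchange argument}
\begin{prop}\label{prop:main}
If $\FF,\GG$ is an optimal pair of shifted families, then both are determined by
$[t+2]$.
\end{prop}

\begin{proof}
Let $m$ be the least integer such that both families are determined by $[m]$, and
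suppose that $m\geq t+3$. Let $\cA,\cB$ be as in Lemma~\ref{lem:trace}.

\smallskip
\emph{Step 1: two exchanges.}
By the choice of $m$, one of the families, say $\FF$, has a member and a non-member
$A$ with the same trace $S_0$ on $[m-1]$. Lemma~\ref{lem:trace}\,(i) gives
$S_0+m\in\cA$ and $S_0\notin\cA$. Put $a=|S_0|+1$, $b=m+t-a$, and
\begin{align*}
 \cS&=\Bigl\{S\in\tbinom{[m-1]}{a-1}:S+m\in\cA,\ S\notin\cA\Bigr\},\\
 \cS'&=\Bigl\{S\in\tbinom{[m-1]}{b-1}:S+m\in\cB,\ S\notin\cB\Bigr\}.
\end{align*}
We claim that
\begin{equation}\label{eq:conflict}
 \text{if $S\in\cS$, $R\in\cB$, and $|S\cap R|<t$, then $m\in R$ and $R-m\in\cS'$.}
\end{equation}
Since $S+m\in\cA$, we have $m\in R$, $|S\cap R|=t-1$, and $R-m\notin\cB$. If some
$i<m$ were outside $S\cup R$, then $S+i\in\cA$ would meet $R$ in only $t-1$
elements. So $S\cup R=[m]$ and $|R|=b$, which proves \eqref{eq:conflict}. The same
statement holds with the roles of the families reversed.

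By optimality $A$ cannot be added to $\FF$, so \eqref{eq:conflict} with $S=S_0$
shows that $\cS'\neq\emptyset$. The situation is now symmetric, and we may assume
$a\leq b$. Then $t+2\leq b\leq k$. Put
\[
 N=n-m+1,\quad s=k-a+1,\quad s'=k-b+1,\quad\text{so that }N=d+s+s'.
\]
There are $e=|\cS|\binom Ns$ sets in $\binom{[n]}k$ whose trace on $[m-1]$ lies in
$\cS$. Those in $\FF$ are the ones containing $m$, and they form a fraction
$\pi=s/N$. Define $e'$ and $\pi'=s'/N$ in the same way from $\cS'$, and write
\[
 |\FF|=(x+\pi)e,\qquad|\GG|=(y+\pi')e'.
\]
By \eqref{eq:conflict}, the pair remains cross $t$-intersecting if we put all $e$
sets into $\FF$ and remove all $e'$ sets from $\GG$. The opposite exchange is
allowed too. Thus $(x+1)y$ and $x(y+1)$ are both at most $(x+\pi)(y+\pi')$, that
is,
\[
 (1-\pi)(y+\pi')\leq\pi'(x+1),\qquad(1-\pi')x\leq\pi(y+\pi').
\]
Eliminating $y$ gives $(1-\pi)(1-\pi')x\leq\pi\pi'(x+1)$, or
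\begin{equation}\label{eq:x}
 x\leq\frac{\pi\pi'}{1-\pi-\pi'}=\frac{ss'}{Nd}.
\end{equation}

\smallskip
\emph{Step 2: counting upper shadows.}
Each $S\in\cS$ lies in $m-a=b-t$ of the $a$-subsets of $[m-1]$, and each $a$-subset
contains at most $a$ members of $\cS$. So at least $\frac{b-t}a|\cS|$ of the
$a$-subsets of $[m-1]$ contain a member of $\cS$. By Lemma~\ref{lem:trace}\,(i),
every $k$-set with such a trace on $[m-1]$ is in $\FF$. Hence
\begin{equation}\label{eq:shadow}
 x\geq\frac{b-t}a\cdot\frac{\binom N{s-1}}{\binom Ns}
 =\frac{b-t}a\cdot\frac s{d+s'+1}.
\end{equation}
Now $s'+1\leq k-t\leq\frac d{t-1}$, and therefore $N\geq d+2s'>(t+1)s'$. Comparing
\eqref{eq:x} with \eqref{eq:shadow}, we get
\begin{equation}\label{eq:key}
 \frac{b-t}a\leq\frac{s'}N\cdot\frac{d+s'+1}d<\frac1{t+1}\cdot\frac t{t-1}.
\end{equation}
The left side is at least $\frac{b-t}b\geq\frac2{t+2}$, which is impossible for
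$t\geq3$. So $t=2$, and \eqref{eq:key} reads $3(b-2)<2a$. As $a\leq b$ and
$b\geq4$, this leaves only $a=b=4$ and $a=b=5$.

\smallskip
\emph{Step 3: the two remaining cases.}
Here $m=2a-2$ and $s=s'\leq k-3$, while $d\geq k-2$. By \eqref{eq:x},
\begin{equation}\label{eq:abs}
 |\FF|\leq\Bigl(1+\frac sd\Bigr)\pi e
 \leq\Bigl(2-\frac1{k-2}\Bigr)\binom{2a-3}{a-1}\binom{n-2a+2}{k-a}.
\end{equation}
Let $\rho(u,v)=\frac{uv}{(u+v)(u+v-1)}$. For real numbers $u>0$ and $v\geq2u+2$ we
have $\rho(u,v)\leq\frac29$, because
\[
 2(u+v)(u+v-1)-9uv=(v-2u)(2v-u)-2(u+v)\geq2(v-2u)>0.
\]
Take $u=k-2$ and $v=n-k\geq2u+1$. Then $\alpha=\binom{u+v}u$, and
\[
 \binom{n-2a+2}{k-a}=\alpha\prod_{i=0}^{a-3}\rho(u-i,v-i).
\]
The factors with $i\geq1$ are at most $\frac29$, and
$(2-\frac1u)\rho(u,v)<2\rho(u-\frac12,v)\leq2\cdot\frac29$. So \eqref{eq:abs} gives
\begin{equation}\label{eq:numbers}
 \frac{|\FF|}\alpha\leq2\binom{2a-3}{a-1}\Bigl(\frac29\Bigr)^{a-2}
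 =\begin{cases}80/81&\text{if }a=4,\\ 560/729&\text{if }a=5.\end{cases}
\end{equation}
Since $a=b$, the same bound holds for $\GG$. This contradicts
$|\FF||\GG|\geq\alpha^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:k}}
We first identify the shifted optimal pairs, and then undo the shifts. Put
$\HH_0=\HH_0([t])$ and $\HH_1=\HH_1([t+2])$.

\begin{lemma}\label{lem:small}
If $\FF,\GG$ is an optimal pair of shifted families, then $|\FF||\GG|=\alpha^2$.
Moreover, either $\FF=\GG=\HH_0$, or $n=(t+1)(k-t+1)$ and $\FF=\GG=\HH_1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:main}, we may apply Lemma~\ref{lem:trace} with $m=t+2$.
Let $w_j=\binom{n-t-2}{k-j}$ be the number of $k$-sets with a given trace of size
$j$. Then $w_t/w_{t+1}=\frac{n-k-1}{k-t}\geq t$, so
\[
 |\HH_1|=\alpha-w_t+tw_{t+1}\leq\alpha,
\]
with equality only for $n=(t+1)(k-t+1)$. This proves the lemma if
$\FF,\GG\subset\HH_1$. Otherwise one of the trace families, say $\cA$, has a member
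of size $t$. Then $[t]\in\cA$, and so $\GG\subset\HH_0$. If also $[t]\in\cB$, then
$\FF\subset\HH_0$ and we are done. Suppose that $[t]\notin\cB$.

If $[t]\cup\{t+2\}\in\cB$, then $[t+1]\in\cB$ as well. Each member of $\cA$ then
contains $[t]$ or equals $[t+2]-i$ for some $i\in[t]$. So
$|\FF|\leq\alpha+tw_{t+1}\leq\alpha+w_t$ and $|\GG|\leq\alpha-w_t$.

If not, then the smallest member of $\cB$ is $[t+r]$ with $r\in\{1,2\}$, and all
members of $\GG$ contain it. Since $\frac{k-t}{n-t}\leq\frac1{t+1}$, we get
$|\GG|\leq\alpha/(t+1)^r$. Also $\FF$ is covered by the stars $\HH_0(T)$ with
$T\subset[t+r]$, and these overlap. So $|\FF|<\binom{t+r}t\alpha\leq(t+1)^r\alpha$.

In both cases $|\FF||\GG|<\alpha^2$, a contradiction.
\end{proof}

The next lemma is known (see \cite{FLST,LST} and \cite[Lemma~2.5]{BJX}). We include
the usual connectivity argument.

\begin{lemma}\label{lem:unshift}
Let $\FF,\GG$ be cross $t$-intersecting, and suppose that
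$\sigma_{ij}(\FF)=\sigma_{ij}(\GG)=\HH_r(T)$ with $r\in\{0,1\}$. Then
$\FF=\GG=\HH_r(T')$ for some $T'$.
\end{lemma}

\begin{proof}
A shift only acts within the pairs $\{D+i,D+j\}$, where $i,j\notin D$. So $\FF$ and
$\GG$ agree with $\HH_r(T)$, except on the pairs of which $\HH_r(T)$ contains
exactly one set. From each of these pairs, both $\FF$ and $\GG$ choose one set. If
there are such pairs, then $T$ contains exactly one of $i,j$, say $i$, and the
pairs are indexed by
\[
 \cD=\Bigl\{D\in\tbinom{[n]\setminus\{i,j\}}{k-1}:|D\cap T|=t+r-1\Bigr\}.
\]
Call $D,D'\in\cD$ \emph{partners} if $|D\cap D'|=t-1$. In that case the choice ($i$
or $j$) of $\FF$ at $D$ equals the choice of $\GG$ at $D'$.

Any $D_1,D_2\in\cD$ with $|D_1\setminus D_2|\leq1$ have a common partner. Inside
$T$, take $T-i$ if $r=0$, and take a $t$-subset of $T-i$ other than $D_1\cap T$ and
$D_2\cap T$ if $r=1$. Then add $k-t-r$ points outside
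$T\cup\{j\}\cup D_1\cup D_2$; at least $n-k-r-2=(k-t-r)+d-1$ are available. Any two
members of $\cD$ are joined by a chain of such steps. Hence $\FF$ and $\GG$ make
one and the same choice throughout $\cD$, and we can take $T'=T$ or $T'=T-i+j$.
\end{proof}

By Fact~\ref{fact:shift}, any optimal pair can be shifted to one of the pairs in
Lemma~\ref{lem:small}. Thus the maximum product is $\alpha^2$. Applying
Lemma~\ref{lem:unshift} to the shifts in reverse order, we see that the original
pair is as described in Theorem~\ref{thm:k}. \qed

\section{The measure setting}\label{sec:p}
\subsection{Preliminaries}
Let $0<p\leq\frac1{t+1}$, $q=1-p$, and $\alpha=p^t$. We follow
Section~\ref{sec:k}, with arbitrary subsets of $[n]$ in place of $k$-sets and with
$\mu_p$ in place of cardinality. We may assume $n\geq t+2$. Indeed, adding points
on which the families do not depend changes no measure, and $\HH_r(T)$ depends on
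every point of $T$.

Shifts preserve $\mu_p$. The families of an optimal pair are closed under
supersets, and if they are determined by $[m]$, then the traces of their members on
$[m]$ are themselves members. So Lemma~\ref{lem:trace} holds for shifted optimal
pairs, with no restriction on the size of supersets.

\subsection{Proof of Theorem~\ref{thm:p}}
In Proposition~\ref{prop:main}, Step~1 applies with $e=|\cS|p^{a-1}q^{m-a}$ and
$\pi=\pi'=p$, and gives $x\leq p^2/(1-2p)$. The count in Step~2 gives
$x>\frac{b-t}a\cdot\frac pq$. This is strict because $[m-1]$ has more than $a$
elements, so it is a member of $\FF$ that has not been counted. Therefore
\[
 \frac{b-t}a<p\Bigl(1+\frac p{1-2p}\Bigr)\leq\frac1{t+1}\cdot\frac t{t-1},
\]
and again $t=2$ and $a=b\in\{4,5\}$. In these cases,
\[
 \frac{\mu_p(\FF)}\alpha=\frac{(x+p)e}{p^2}
 \leq\frac q{1-2p}\binom{2a-3}{a-1}(pq)^{a-2}.
\]
Since $q/(1-2p)\leq2$ and $pq\leq\frac29$, we reach \eqref{eq:numbers} and the same
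contradiction.

The proof of Lemma~\ref{lem:small} applies with $w_j=p^jq^{t+2-j}$, and with $p$ in
place of $\frac{k-t}{n-t}$. Here $w_t/w_{t+1}=q/p\geq t$, with equality only for
$p=\frac1{t+1}$. In Lemma~\ref{lem:unshift}, the members of $\cD$ may now have any
size, and any two of them have a common partner inside $T-i$, chosen as before.
Theorem~\ref{thm:p} follows in the same way as Theorem~\ref{thm:k}. \qed

\begin{thebibliography}{99}
\bibitem{AK} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem
for systems of finite sets, European J. Combin. 18 (1997), 125--136.

\bibitem{BJX} J. Bao, L. Ji, and Q. Xiang, Proof of a conjecture of Tokushige on
cross-$2$-intersecting families, arXiv:2612.11128.

\bibitem{EKR} P. Erd\H{o}s, C. Ko, and R. Rado, Intersection theorems for systems
of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961), 313--320.

\bibitem{F78} P. Frankl, The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$, in:
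Combinatorics (Keszthely, 1976), Vol. I, North-Holland, 1978, 365--375.

\bibitem{F87} P. Frankl, The shifting technique in extremal set theory, in: Surveys
in Combinatorics 1987, London Math. Soc. Lecture Note Ser. 123, 81--110.

\bibitem{FLST} P. Frankl, S. J. Lee, M. Siggers, and N. Tokushige, An
Erd\H{o}s--Ko--Rado theorem for cross $t$-intersecting families, J. Combin. Theory
Ser. A 128 (2014), 207--249.

\bibitem{LST} S. J. Lee, M. Siggers, and N. Tokushige, Towards extending the
Ahlswede--Khachatrian theorem to cross $t$-intersecting families, arXiv:1509.02249.

\bibitem{P} L. Pyber, A new generalization of the Erd\H{o}s--Ko--Rado theorem,
J. Combin. Theory Ser. A 43 (1986), 85--90.

\bibitem{TT} H. Tanaka and N. Tokushige, A semidefinite programming approach to
cross $2$-intersecting families, arXiv:2503.14844.

\bibitem{T} N. Tokushige, The eigenvalue method for cross $t$-intersecting
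families, J. Algebraic Combin. 38 (2013), 653--662.

\bibitem{W} R. M. Wilson, The exact bound in the Erd\H{o}s--Ko--Rado theorem,
Combinatorica 4 (1984), 247--257.

\bibitem{WF} Y. Wu and L. Feng, A complete solution to the Tokushige measure
conjecture and its stability, arXiv:2608.29512.

\bibitem{ZW} H. Zhang and B. Wu, On a conjecture of Tokushige for
cross-$t$-intersecting families, J. Combin. Theory Ser. B (2025); arXiv:2410.22792.
\end{thebibliography}

\end{document}
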